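# Linear and Arbitrary Constant Restrictions: Not the Same

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle Problem 67 of the RTA list of open problems, posed by Baader and Schulz in 1993. Unification algorithms can be combined if they handle *linear* constant restrictions, whereas earlier combination methods need *arbitrary* ones. The problem asks whether these requirements differ, either for decidability or for finite complete sets of solutions. Our first result is one finitely axiomatized equational theory that separates them in both senses. With linear restrictions, solvability is decidable and most general solutions exist. With any fixed non-linear restriction, solvability is undecidable and some problem has no minimal complete set of solutions. Our second result covers all discriminator varieties of finite signature: arbitrary restrictions are decidable exactly when the variety is locally finite and has a decidable word problem. The proofs have parallels with the use of arrangements and strong witnesses in polite theory combination.

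## 1 Introduction

Unification modulo an equational theory is a basic operation in automated deduction. Applications often mix several theories, so one wants to build an algorithm for their union from algorithms for the components.

Schmidt-Schauß [16] and Boudet [4] gave such methods for theories over disjoint signatures. They require each component to solve *constant elimination* problems. This amounts to unification with *arbitrary constant restrictions*, where each variable comes with a set of free constants that its value may contain. Baader and Schulz [2] showed that it suffices to handle *linear* restrictions, in which these sets form a chain. They left open whether their requirement is really weaker. Problem 67 of the RTA list [3] asks two questions.

- **(Q1)** Can solvability be decidable for linear restrictions and undecidable for arbitrary ones?
- **(Q2)** Can finite complete sets of solutions always exist for linear restrictions, but not always for arbitrary ones?

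To our knowledge, neither has been answered.

Our first contribution is a positive answer to both, by a single finitely axiomatized theory. It consists of the identities of the integers with zero, successor, predecessor, minimum and if-then-else. The separation holds for *every* non-linear restriction. In particular, one equation, two variables and two free constants suffice.

Second, we locate the cause of the gap. We characterize the discriminator varieties for which arbitrary restrictions are decidable. For decidable universal theories with quantifier elimination and if-then-else, we also show that constants of finite sorts are exempt from the linearity requirement. In the one-sorted case, such a theory separates the two notions exactly when it has an infinite model.

Our separation resembles that of Sheng et al. [17], who separate politeness from strong politeness. A strong witness, a notion due to Jovanović and Barrett [10], must supply a finite model under every consistent arrangement of variables. In [17], a well-chosen arrangement leaves a formula satisfiable but forces its models to be infinite. We observe that a non-linear restriction makes a similar demand. If $x$ sees only $a$ and $y$ sees only $b$, neither can inspect the arrangement of $a$ and $b$, yet they must be correct under both arrangements. The arrangement $a=b$ can then force an infinite object that no term describes. Conversely, a strong witness can be turned into a solution. In Section 5 we use the division of sorts into two groups from [17], but none of that paper's theorems.

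**Related Work:** Otop [15] solved the neighbouring Problem 66, separating unification with constants from unification with linear restrictions. Almeida and Ghilardi [1] use uniform interpolation to treat a special case of linear restrictions. Wolter and Zakharyaschev [21] proved unification undecidable for certain modal logics with the universal modality. These correspond to discriminator varieties, but the undecidability needs no restrictions and so gives no separation.

Several of our tools are classical. The translation of universal axioms into identities is McKenzie's [13]. Burris [5] proved that discriminator varieties have unitary unification. Our algorithm for linear restrictions follows the methods of Boole and Löwenheim (see [12]); for recent work on most general solutions with parameters, see Sofronie-Stokkermans [18]. The formula $a=b\to x=y$ comes from the theory of Henkin quantifiers [8, 9, 20], which are known to cause undecidability [11]. There the unknowns are arbitrary functions, while ours must be terms. Undecidability of term synthesis, with a grammar as part of the input, is studied in [7]. Our encoding of computations in Section 4 follows Trakhtenbrot [19].

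Section 2 fixes notation. Section 3 answers (Q1) and (Q2). Section 4 treats all discriminator varieties, and Section 5 treats mixtures of finite and infinite sorts. Three routine proofs are in the appendix.

## 2 Preliminaries

### 2.1 Signatures and Theories

A signature $\Sigma$ is a finite set of function symbols. There is one sort, except in Section 5. Terms may contain variables and *free constants*, which are not in $\Sigma$. A *ground* term contains neither.

A *theory* $\mathcal T$ is the class of models of a consistent set of universal $\Sigma$-sentences. A *$\mathcal T$-interpretation* is a member of $\mathcal T$ together with values for all variables and free constants. We write $\mathcal T\models\varphi$ if all $\mathcal T$-interpretations satisfy $\varphi$. Semantically, free constants behave like variables, and we allow quantification over them. We call $\mathcal T$ *decidable* if $\mathcal T\models\varphi$ is decidable for first-order $\varphi$.

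We write $s=_{\mathcal T}t$ for $\mathcal T\models s=t$. These identities form the equational theory $E_{\mathcal T}$, and its *word problem* is to decide them. $E_{\mathcal T}$ is *locally finite* if, for each $n$, there are finitely many terms in $n$ variables up to $=_{\mathcal T}$.

An *arrangement* of a finite set $W$ of terms is a conjunction containing either $s=t$ or $s\ne t$ for each $s,t\in W$. Every interpretation satisfies exactly one arrangement of $W$.

**Definition 1 (Switch).** A term $q(x,y,u,v)$ is a *switch* for $\mathcal T$ if, in every $\mathcal T$-interpretation, its value is $u$ when $x=y$ and $v$ otherwise.

The *discriminator varieties* are exactly the varieties defined by $E_{\mathcal T}$ for a theory $\mathcal T$ with a switch [6]. **All theories below have a switch.**

**Lemma 1.** From a quantifier-free formula $\varphi$ and terms $s,t$, one can compute a term $\mathrm{ite}(\varphi,s,t)$ whose value is $s$ if $\varphi$ holds and $t$ otherwise. It contains no additional variables or free constants.

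*Proof.* Put $\mathrm{ite}(l=r,s,t)=q(l,r,s,t)$, $\mathrm{ite}(\neg\varphi,s,t)=\mathrm{ite}(\varphi,t,s)$, and $\mathrm{ite}(\varphi\wedge\psi,s,t)=\mathrm{ite}(\varphi,\mathrm{ite}(\psi,s,t),t)$. ∎

**Example 1.** Let $\Sigma_{\mathbb Z}=\{0,\mathrm{succ},\mathrm{pred},\min,q\}$. Write $u\le v$ for $\min(u,v)=u$, and $u<v$ for $\neg(v\le u)$. The theory $\mathcal T_{\mathbb Z}$ states that $q$ is a switch, and has the following *order axioms*: $\le$ is a linear order, and
$$\min(u,v)=\min(v,u),\qquad \mathrm{succ}(\mathrm{pred}(u))=u,\qquad u<v\leftrightarrow \mathrm{succ}(u)\le v .$$
The integers are a model. For a fixed integer $k$, we write $k$ and $u+k$ for the corresponding terms. We abbreviate $E_{\mathcal T_{\mathbb Z}}$ to $E_{\mathbb Z}$. ∎

We rely on three standard results.

**Theorem 1 (Herbrand).** Suppose $\Sigma$ has a ground term, $\varphi$ is quantifier-free, and $\mathcal T\models\exists v.\,\varphi$. Then $\mathcal T\models\bigvee_{j=1}^k\varphi[t_j/v]$ for some terms $t_1,\dots,t_k$ in the other variables and free constants of $\varphi$.

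**Theorem 2 (Birkhoff; see [6]).** An identity follows from a set $B$ of identities if it holds in all subdirectly irreducible models of $B$ with at least two elements. In such a model, if two congruences intersect in the equality relation, then one of them is the equality relation.

A *counter machine* has finitely many states, counters and transitions. A transition has a source and a target state. It tests each counter for being zero or nonzero, and changes it by $-1$, $0$ or $1$, never making it negative. No transition leaves a halting state. In any other state, exactly one transition is enabled for any counter values. The start state is not halting.

**Theorem 3 (Minsky, Kleene; see [14]).**

1. It is undecidable whether a two-counter machine halts when started with zero counters.
2. There is a counter machine with two halting states, *accept* and *reject*, such that no decidable set contains all accepted inputs and no rejected input. The input is placed in the first counter, and the other counters start at zero.

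### 2.2 Constant Restrictions

**Definition 2 (Problem).** A *restriction* consists of a finite set $X$ of variables, a finite set $C$ of free constants, and a set $C_x\subseteq C$ for each $x\in X$. A *problem* is a restriction together with a finite set $\Gamma$ of equations over $\Sigma$, $X$ and $C$. A *solution* is a substitution $\sigma$ on $X$ such that:

1. $s\sigma=_{\mathcal T}t\sigma$ for every equation $s=t$ of $\Gamma$; and
2. the free constants of $x\sigma$ lie in $C_x$, for every $x\in X$.

The terms $x\sigma$ may contain any variables. Allowing free constants outside $C$ would change nothing, since they can be replaced by fresh variables.

**Definition 3 (Linear).** A restriction is *linear* if $X\cup C$ can be listed so that each $C_x$ is the set of constants preceding $x$.

Equivalently, the sets $C_x$ form a chain. So a restriction is non-linear exactly when it has a *crossing*: variables $x,y$ and constants $a\in C_x\setminus C_y$ and $b\in C_y\setminus C_x$.

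A solution $\sigma$ is *more general* than $\tau$ if some substitution $\lambda$ satisfies $x\sigma\lambda=_{\mathcal T}x\tau$ for all $x\in X$. A set of solutions is *complete* if, for every solution, it contains a more general one. It is *minimal* if its distinct members are incomparable. A solvable problem is *unitary* if it has a complete set with one member, a *most general solution*. It is *nullary* if it has no minimal complete set. A nullary problem has no finite complete set.

**Lemma 2.** Every solvable problem is unitary or nullary.

## 3 Linear and Arbitrary Restrictions

This section proves the following separation.

**Theorem 4.** $E_{\mathbb Z}$ is axiomatized by finitely many identities, and the following hold modulo $E_{\mathbb Z}$.

1. Solvability of problems with linear restrictions is decidable. Each solvable one has a computable most general solution.
2. Fix any non-linear restriction. Solvability of single equations under this restriction is undecidable, and one such problem is nullary.

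Section 3.1 handles linear restrictions, and Section 3.2 handles crossings. We begin with an example of the role of arrangements.

**Example 2.** Consider the equation $\mathrm{ite}(x=y\leftrightarrow a\ne b,\,0,\,1)=0$. If $C_x=\{a\}$ and $C_y=\{a,b\}$, then $y$ can inspect the arrangement of $a$ and $b$, and $x\mapsto0$, $y\mapsto q(a,b,1,0)$ is a solution. If instead $C_y=\{b\}$, a solution would give functions $f,g$ on $\mathbb Z$ with $f(i)=g(j)$ exactly when $i\ne j$. Then $f(0)=g(1)=f(2)=g(0)$, which is impossible. ∎

### 3.1 The Case of Linear Restrictions

**Proposition 1.** Suppose $\mathcal T$ is decidable and has quantifier elimination, and $\Sigma$ has a ground term. Then solvability of problems with linear restrictions is decidable, and each solvable one has a computable most general solution.

*Proof.* List $X\cup C$ as $v_1,\dots,v_n$ according to Definition 3. Let $\varphi_n=\bigwedge\Gamma$. For $i=n,\dots,1$, let $\varphi_{i-1}(v_1,\dots,v_{i-1})$ be a quantifier-free equivalent of $\exists v_i.\,\varphi_i$ if $v_i\in X$, and of $\forall v_i.\,\varphi_i$ if $v_i\in C$. These formulas can be found by search, since $\mathcal T$ is decidable. We claim that
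$$\mathcal T\models\varphi_i\tau\quad\text{for every solution }\tau\text{ and every }i.\tag{$*$}$$
This holds for $i=n$. Assume it for $i$. If $v_i\in X$, then $\varphi_i$ implies $\varphi_{i-1}$. If $v_i\in C$, then $v_i$ occurs in none of $v_1\tau,\dots,v_{i-1}\tau$, so we may quantify it universally in $\varphi_i\tau$. In both cases $\mathcal T\models\varphi_{i-1}\tau$.

So the decidable condition $\mathcal T\models\varphi_0$ is necessary for solvability. Assume it holds. For $v_i\in X$, Theorem 1 gives terms $t_1,\dots,t_k$ in $v_1,\dots,v_{i-1}$ with
$$\mathcal T\models\varphi_{i-1}\to\textstyle\bigvee_j\varphi_i[t_j/v_i].$$
They too can be found by search. By Lemma 1, there is a term $h_i(v_1,\dots,v_i)$ that returns the first of $v_i,t_1,\dots,t_k$ satisfying $\varphi_i$ in place of $v_i$, and returns $t_k$ if none does. Then
$$\mathcal T\models\varphi_{i-1}\to\varphi_i[h_i/v_i]\qquad\text{and}\qquad\mathcal T\models\varphi_i\to h_i=v_i .$$

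Define recursively $v_i\sigma=h_i(v_1\sigma,\dots,v_{i-1}\sigma,v_i)$ for $v_i\in X$, with constants left fixed. Only $v_1,\dots,v_i$ occur in $v_i\sigma$, so $\sigma$ obeys the restriction. By induction, $\mathcal T\models\varphi_i\sigma$ for all $i$. The step uses the first implication when $v_i\in X$, and $\mathcal T\models\varphi_{i-1}\to\varphi_i$ when $v_i\in C$. Hence $\sigma$ is a solution.

Let $\tau$ be any solution. By induction, $(*)$ and the second implication,
$$v_i\sigma\tau=_{\mathcal T}h_i(v_1\tau,\dots,v_i\tau)=_{\mathcal T}v_i\tau$$
for each $v_i\in X$. So $\sigma$ is most general. ∎

The next two lemmas show that Proposition 1 applies to $\mathcal T_{\mathbb Z}$, and supply the finite axiomatization.

**Lemma 3.** $\mathcal T_{\mathbb Z}$ is decidable and has quantifier elimination. A formula is valid in $\mathcal T_{\mathbb Z}$ iff it is valid in $\mathbb Z$. Every subset of $\mathbb N$ definable in the $\Sigma_{\mathbb Z}$-algebra $\mathbb Z$ is finite or cofinite in $\mathbb N$.

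**Lemma 4.** $E_{\mathbb Z}$ is axiomatized by finitely many identities.

### 3.2 One Crossing Is Enough

Fix a restriction with a crossing $x,y,a,b$. For a quantifier-free formula $\psi(a,b,x,y)$, let $P_\psi$ be the problem with this restriction and the equation
$$\mathrm{ite}\big((a=b\to x=y)\wedge\psi,\ 0,\ 1\big)=0 .$$
A function $f:\mathbb Z\to\mathbb Z$ *satisfies* $\psi$ if $\psi(i,j,f(i),f(j))$ holds for all integers $i,j$.

**Lemma 5.**

1. Let $\sigma$ solve $P_\psi$. Fix integer values for all variables and all free constants other than $a,b$. Then $x\sigma$, as a function of $a$, is definable in $\mathbb Z$ and satisfies $\psi$.
2. If $f$ satisfies $\psi$ and vanishes outside a finite set, then $P_\psi$ has a solution $\tau$ such that $x\tau$ is a term in $a$ alone that defines $f$.

*Proof.* (1) The term $x\sigma$ does not contain $b$, and $y\sigma$ does not contain $a$. So they define functions $f(a)$ and $g(b)$. These are definable, since every integer is the value of a ground term. The arrangement $a=b$ gives $f=g$. Hence $f$ satisfies $\psi$.

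(2) By Lemma 1, the finite table of $f$ is expressed by a term $t(a)$. Map $x$ to $t(a)$, $y$ to $t(b)$, and the rest of $X$ to $0$. The equation becomes valid in $\mathbb Z$, and so in $\mathcal T_{\mathbb Z}$ by Lemma 3. ∎

**Lemma 6.** Solvability of $P_\psi$ is undecidable.

*Proof.* Take a two-counter machine with transitions $1,\dots,k$, where transition $j$ changes the counters by $d_j$ and $d'_j$. Put $\ell_j=k+2+j$. These numbers are distinct and at least $4$. The sum of any two of them, equal or not, exceeds all of them.

We record a step that applies $j$ to counter values $u,v$ as a block of length $\ell_j$:
$$j,\quad k+1+u,\quad -1-v,\quad 0,\ \dots,\ 0 .$$
Consider these conditions on $f$, for all $n\in\mathbb Z$ and $1\le j\le k$.

- **(F1)** $f(0)$ is a transition leaving the start state, $f(1)=k+1$, and $f(2)=-1$.
- **(F2)** If $f(n)=j$, then $f(n+1)>k$ and $f(n+2)<0$. Moreover, $f(n+1)-k-1$ and $-1-f(n+2)$ pass the respective tests of $j$.
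- **(F3)** If $f(n)=j$ and the target of $j$ is not halting, then $f(n+\ell_j)$ is a transition leaving that target.
- **(F4)** If $f(n)$ and $f(n+\ell_j)$ both exceed $k$, then $f(n+\ell_j)=f(n)+d_j$. If both are negative, then $f(n+\ell_j)=f(n)-d'_j$.

Each condition is a finite conjunction of statements about at most two values of $f$. For instance, the first half of (F4) is expressed by
$$(b=a+\ell_j\ \wedge\ k<x\ \wedge\ k<y)\ \to\ y=x+d_j .$$
So we can compute a formula $\psi$ that $f$ satisfies iff (F1)–(F4) hold. We show that $P_\psi$ is solvable iff the machine halts.

Let $j_0,j_1,\dots$ be the transitions of the run from zero counters, and let $u_t,v_t$ be the counter values just before $j_t$. Put $n_0=0$ and $n_{t+1}=n_t+\ell_{j_t}$.

Suppose the run is finite. For each step $t$, set
$$f(n_t)=j_t,\qquad f(n_t+1)=k+1+u_t,\qquad f(n_t+2)=-1-v_t,\tag{$**$}$$
and let $f$ be $0$ elsewhere. Conditions (F1)–(F3) hold by construction. For (F4), two positions with values above $k$ have the form $n_t+1$ and $n_{t'}+1$. If $n_{t'}-n_t=\ell_j$, the choice of lengths forces $t'=t+1$ and $j=j_t$, so the required equation holds. Negative values are handled in the same way. By Lemma 5(2), $P_\psi$ is solvable.

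Suppose the run is infinite and $f$ satisfies $\psi$. We prove $(**)$ for all $t$ by induction. Assume that $f(n_t)$ is a transition leaving the current state, and that $f(n_t+1)$ and $f(n_t+2)$ are as in $(**)$. For $t=0$ this is (F1). By (F2), the transition $f(n_t)$ is enabled, so it is $j_t$. By (F3), $f(n_{t+1})$ is a transition leaving the next state. By (F2), $f(n_{t+1}+1)>k$ and $f(n_{t+1}+2)<0$. By (F4), these two values encode $u_{t+1}$ and $v_{t+1}$. This completes the induction.

The set $\{n\in\mathbb N\mid f(n)<0\}$ therefore contains every $n_t+2$ and no $n_t$. By Lemma 3, $f$ is not definable. By Lemma 5(1), $P_\psi$ has no solution. ∎

**Lemma 7.** $P_\psi$ is nullary for
$$\psi:=(a=1\to x\ne1)\ \wedge\ \big((0\le b\wedge a=b+2\wedge x=1)\to y=1\big).$$

*Proof.* If $f$ satisfies $\psi$, then $f(n)\ne1$ for all odd $n\in\mathbb N$, by induction on $n$. On the other hand, for each $N$, the characteristic function of $\{0,2,\dots,2N\}$ satisfies $\psi$. Let $\tau_N$ be the solution it yields by Lemma 5(2).

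Suppose $\sigma$ is a most general solution. Let $D$ be the set of $n\in\mathbb N$ such that $x\sigma$ has value $1$ for $a=n$ and some integer values of its other variables and free constants. This set is definable in $\mathbb Z$. It contains no odd number, by Lemma 5(1). It contains every $2N$, because $x\tau_N$ is equal modulo $E_{\mathbb Z}$ to an instance of $x\sigma$ and has value $1$ at $a=2N$. This contradicts Lemma 3. By Lemma 2, the problem is nullary. ∎

Theorem 4 follows from Proposition 1 and Lemmas 3, 4, 6 and 7.

### 3.3 Constant Elimination

A *constant elimination problem* is a finite set of pairs $(c,t)$, each consisting of a free constant and a term. A solution is a substitution $\lambda$ such that, for each pair, $t\lambda$ is equal modulo the theory to a term without $c$.

**Corollary 1.** Modulo $E_{\mathbb Z}$, constant elimination with two pairs is undecidable, and some such problem has no finite complete set of solutions.

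*Proof.* Take $P_\psi$ with $X=\{x,y\}$, $C=\{a,b\}$, $C_x=\{a\}$ and $C_y=\{b\}$. First relax it to the linear restriction $C_x=C_y=C$. If the relaxed problem is unsolvable, so is $P_\psi$. Otherwise compute its most general solution $\theta$.

Up to equality modulo $E_{\mathbb Z}$, the solutions of $P_\psi$ are exactly the substitutions $\theta\lambda$ with $\lambda$ solving $\{(b,x\theta),(a,y\theta)\}$. A decision procedure for these elimination problems would contradict Lemma 6. A finite complete set for each of them would contradict Lemma 7. ∎

Thus $E_{\mathbb Z}$ meets the requirement of the Baader–Schulz method, but not that of the methods in [4, 16].

## 4 Constant Restrictions and Strong Witnesses

The failure in Section 3 does not depend on the order of the integers. It occurs whenever finitely many elements can generate arbitrarily large algebras.

### 4.1 Classification Theorem

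**Theorem 5.** Let $\mathcal T$ be any theory with a switch.

1. Solvability of problems with arbitrary restrictions is decidable iff $E_{\mathcal T}$ is locally finite and has a decidable word problem.
2. If $E_{\mathcal T}$ has a decidable word problem and is not locally finite, then some problem is nullary.

**Example 3.** Let $\mathcal T$ be the theory of fields, with an inverse operation satisfying $0^{-1}=0$. It has the switch $u+(v-u)(x-y)(x-y)^{-1}$, and $E_{\mathcal T}$ is not locally finite. So unification with constant restrictions modulo the identities of fields is undecidable. ∎

The difficulty in the proof is that a solution must work in all members of $\mathcal T$ at once. We would like to write a computation on the values of finitely many terms. But an arrangement may identify these terms and leave too few values. This is how an ordinary witness fails to be strong in [10, 17]. We overcome it by allowing the computation to stop early if the available values form a subalgebra.

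### 4.2 Proof of Theorem 5

The word problem is the case $X=\emptyset$ of solvability, so its decidability is necessary.

Suppose the word problem is decidable and $E_{\mathcal T}$ is locally finite. A solution remains one when all variables in its values are replaced by a single variable $z$. For each $x$, compute representatives of all terms over $C_x\cup\{z\}$, by generating terms of increasing height until some height adds no new class. Trying all combinations of representatives decides solvability.

From now on, assume that $E_{\mathcal T}$ is not locally finite. Fix free constants $c_1,\dots,c_n$, with $n\ge1$, over which there are infinitely many terms up to $=_{\mathcal T}$. Define finite sets of terms by
$$W_0=\{c_1,\dots,c_n\},\qquad W_{h+1}=W_h\cup\{f(\bar t)\mid f\in\Sigma,\ \bar t\text{ a tuple from }W_h\}.$$
Let $W_h^{\mathcal A}$ be their set of values in an interpretation $\mathcal A$. An element has *depth* $h$ if $h$ is least such that it lies in $W_h^{\mathcal A}$. If no element has depth $h+1$, then $W_h^{\mathcal A}$ is a subalgebra. So the depths that occur form an initial segment of $\mathbb N$.

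**Lemma 8.** For every $h$, some $\mathcal T$-interpretation has an element of depth $h$.

*Proof.* Otherwise the subalgebras generated by $c_1,\dots,c_n$ have bounded size. Since $\Sigma$ is finite, there are finitely many of them up to isomorphisms preserving the $c_i$. Two terms over the $c_i$ are equal modulo $E_{\mathcal T}$ if they agree in each of these finite algebras. This leaves finitely many classes of terms, a contradiction. ∎

We consider first-order sentences $\Phi$ built from equality, the constants $c_i$, a predicate $G_f$ for each $f\in\Sigma$, and auxiliary predicates. For a subset $D$ of $\mathcal A$ containing $W_0^{\mathcal A}$, let $\mathcal A|D$ be the structure on $D$ in which $G_f(\bar u,v)$ means $f^{\mathcal A}(\bar u)=v$.

**Definition 4.** A *$\Phi$-part* of $\mathcal A$ is a model of $\Phi$ obtained from some $\mathcal A|D$ by interpreting the auxiliary predicates. The set $W_h$ is a *strong witness* for $\Phi$ if every $\mathcal T$-interpretation $\mathcal A$ has a $\Phi$-part with domain $W_h^{\mathcal A}$.

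Let $\top$ and $\bot$ be two further free constants. Call $\mathcal A$ *proper* if $\top^{\mathcal A}\ne\bot^{\mathcal A}$. For $h\ge1$, the interpretation in Lemma 8 has at least two elements, so it can be taken proper.

**Lemma 9 (Main Lemma).** From $\Phi$ and a unary auxiliary predicate $R$, one can compute a problem $Q_\Phi$ with a distinguished variable $x$ and free constant $a$, such that:

1. Every solution $\sigma$ and proper $\mathcal T$-interpretation $\mathcal A$ determine a $\Phi$-part $\mathcal A_\sigma$ of $\mathcal A$. Moreover, $\mathcal A\models x\sigma=\top$ iff $a^{\mathcal A}$ belongs to $R$ in $\mathcal A_\sigma$.
2. If $W_h$ is a strong witness for $\Phi$, then $Q_\Phi$ has a solution $\tau$ such that $\mathcal A_\tau$ has domain $W_h^{\mathcal A}$ for every proper $\mathcal A$.

*Proof.* Skolemize $\Phi$ to a universal sentence, and relativize its quantifiers to a new unary predicate $D$. Add conjuncts stating that $D$ contains the $c_i$, is closed under the Skolem functions, and includes $R$. Replace $G_f(\bar s,t)$ by $f(\bar s)=t$. Replace each remaining atom $U(\bar s)$, other than an equation, by $g_U(\bar s)=\top$, with a new function symbol $g_U$.

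The result is a universal sentence $\forall\bar u.\,\theta$. Its *new symbols* are the $g_U$ and the Skolem functions. If it holds in $\mathcal A$ for some interpretation of the new symbols, then restricting to $D$ gives a $\Phi$-part. Conversely, if $\mathcal A$ is proper, any $\Phi$-part with chosen Skolem functions gives such an interpretation: code truth values by $\top$ and $\bot$, and use the value $\bot$ at all tuples not contained in $D$.

Let $g_1(\bar t_1),\dots,g_m(\bar t_m)$ be the subterms of $\theta$ headed by new symbols, where the $g_i$ need not be distinct. For each $i$, take a variable $x_i$ and a tuple $\bar a_i$ of fresh free constants, of the same length as $\bar t_i$. Regard $\bar u$ as fresh free constants too. For a term or formula $s$, let $s^\circ$ result from replacing each outermost $g_i(\bar t_i)$ by $x_i$. Put
$$\gamma:=\bigwedge_{i,j\,:\,g_i=g_j}(\bar a_i=\bar a_j\to x_i=x_j)\ \wedge\ \Big(\big(\bigwedge_i\bar a_i=\bar t_i^{\,\circ}\big)\to\theta^\circ\Big).$$
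The problem $Q_\Phi$ has the equation $\mathrm{ite}(\gamma,\top,\bot)=\top$. The set $C_{x_i}$ consists of $c_1,\dots,c_n,\top,\bot$ and $\bar a_i$. The distinguished $x$ and $a$ are $x_i$ and $\bar a_i$ for some $i$ with $g_i=g_R$.

Let $\sigma$ obey this restriction, and let $\mathcal A$ be proper. Vary only the values of $\bar u$ and the $\bar a_i$. Then $x_i\sigma$ defines a function $F_i$ of $\bar a_i$.

The first conjunct of $\gamma\sigma$ holds for all these values iff $F_i=F_j$ whenever $g_i=g_j$. In that case the $F_i$ interpret the new symbols. Given $\bar u$, induction on subterms then shows that the premise of the second conjunct holds for exactly one choice of the $\bar a_i$, namely the values of the $\bar t_i$. For this choice, $\theta^\circ\sigma$ has the truth value of $\theta$.

So $\gamma\sigma$ holds for all values of $\bar u$ and the $\bar a_i$ iff the $F_i$ interpret the new symbols and satisfy $\forall\bar u.\,\theta$. This defines $\mathcal A_\sigma$ and proves (1).

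For (2), note that the arrangement of $W_{h+1}$ determines $\mathcal A|W_h^{\mathcal A}$. Indeed, if $\mathcal A$ and $\mathcal A'$ satisfy the same arrangement, then $t^{\mathcal A}\mapsto t^{\mathcal A'}$, for $t\in W_h$, is an isomorphism between these structures.

For each of the finitely many $\mathcal T$-satisfiable arrangements $\delta$ of $W_{h+1}$, choose a $\Phi$-part on the corresponding structure, with Skolem functions. For each new symbol $g$ and tuple $\bar t$ from $W_h$, record the value of $g$ at $\bar t$ as a term $g^\delta(\bar t)\in W_h\cup\{\top,\bot\}$.

By Lemma 1, there is a term $x_i\tau$ that determines which $\delta$ holds, finds the first tuple $\bar t$ from $W_h$ equal to $\bar a_i$, and returns $g_i^\delta(\bar t)$. It returns $\bot$ if there is no such tuple. Its free constants lie in $C_{x_i}$. In a proper interpretation, these terms define the chosen part and its Skolem functions, so $\gamma\tau$ holds. In any other interpretation, the equation holds because $\top=\bot$. ∎

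Now fix the machine $M$ of Theorem 3(2). Let $\Phi$ be the conjunction of the following first-order statements.

- **(Φ1)** The relation $\preceq$ is a total preorder; call its equivalence classes *levels*. There is a least level, consisting exactly of $c_1,\dots,c_n$. Every level that is not greatest has an immediate successor.
- **(Φ2)** Suppose the level of $v$ is the successor of the level of $u$. Then each $f\in\Sigma$ has a value, given by $G_f$, at every tuple of elements $\preceq u$. The elements $\preceq v$ are exactly these values and the elements $\preceq u$.
- **(Φ3)** For each state $p$ there is a predicate $\mathit{Conf}_p(i,\bar u,t)$, read as "on input $i$, at time $t$, the state is $p$ and the counters are $\bar u$". Elements stand for their levels, and the least level stands for zero.
  - If $t$ is in the least level, $\mathit{Conf}_p(i,\bar u,t)$ holds iff $(p,\bar u)$ is the initial configuration for $i$.
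  - If the level of $t'$ is the successor of that of $t$, then $\mathit{Conf}_{p'}(i,\bar u',t')$ holds iff a transition of $M$ leads to $(p',\bar u')$ from some $(p,\bar u)$ with $\mathit{Conf}_p(i,\bar u,t)$. Increments and decrements refer to the successor relation on levels.
- **(Φ4)** $\mathit{Acc}(i)$ holds iff $\exists\bar u,t.\,\mathit{Conf}_{\rm accept}(i,\bar u,t)$, and $\mathit{Rej}(i)$ is defined likewise. Finally, $R(i)\leftrightarrow\mathit{Acc}(i)\wedge\neg\mathit{Rej}(i)$.

In a $\Phi$-part, number the least level and its iterated successors $0,1,2,\dots$. If there are infinitely many levels, every number is used, and there may be further levels. If $M$ halts on input $e$ after $t$ steps, put $h_e=e+t$. Then $h_e\ge1$, and it bounds the time and all counter values of the run.

**Lemma 10.** Every $W_h$ is a strong witness for $\Phi$. Moreover, suppose $M$ halts on $e$. In any $\Phi$-part of any $\mathcal A$:

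- (a) Level $j$, if it exists, is the set of elements of depth $j$. If there are exactly $m+1$ levels, the domain is $W_m^{\mathcal A}$. Hence any element of depth $j$ in the domain lies in level $j$.
- (b) If level $h_e$ exists, then the elements of level $e$ satisfy $\mathit{Acc}$ if $M$ accepts $e$, and $\mathit{Rej}$ if $M$ rejects $e$.
- (c) If there are finitely many levels, then an element of level $e$ satisfies $\mathit{Acc}$ only if $M$ accepts $e$, and $\mathit{Rej}$ only if $M$ rejects $e$.

*Proof.* Order $W_h^{\mathcal A}$ by depth. This satisfies (Φ1) and (Φ2). There are finitely many levels, so (Φ3) and (Φ4) define the remaining predicates by recursion. Hence $W_h$ is a strong witness.

Item (a) follows from (Φ1) and (Φ2) by induction on $j$.

For the other items, let $i$ be in level $e$ and $t$ in level $j$. By induction on $j$, (Φ3) shows that $\mathit{Conf}_p(i,\bar u,t)$ holds iff all of the following do: the run on $e$ lasts at least $j$ steps; all counter values up to then are numbers of existing levels; and $p$, with the levels of $\bar u$, is the configuration after $j$ steps. This gives (b). It also gives (c), since then every level has a number. ∎

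We can now finish the proof of Theorem 5.

*Undecidability.* Let $\mathit{Closed}$ be the sentence $\bigwedge_{f\in\Sigma}\forall\bar u\,\exists v.\,G_f(\bar u,v)$. It holds in $\mathcal A|W_m^{\mathcal A}$ iff no element has depth $m+1$. From $e$ we can compute the sentence
$$\Phi_e:=\Phi\ \wedge\ \text{“no element of level $e$ satisfies $\mathit{Rej}$”}\ \wedge\ \big(\mathit{Closed}\vee\text{“some element of level $e$ satisfies $\mathit{Acc}$”}\big).$$

Suppose $M$ accepts $e$. For any $\mathcal A$, take a $\Phi$-part with domain $W_{h_e}^{\mathcal A}$. By (c), no element of level $e$ satisfies $\mathit{Rej}$. If some element has depth $h_e$, then level $e$ satisfies $\mathit{Acc}$, by (a) and (b). Otherwise $\mathit{Closed}$ holds. So $W_{h_e}$ is a strong witness for $\Phi_e$, and $Q_{\Phi_e}$ is solvable by Lemma 9(2).

Suppose $M$ rejects $e$. Take a proper $\mathcal A$ with an element of depth $h_e$, and any $\Phi$-part of it. If level $h_e$ exists, then level $e$ satisfies $\mathit{Rej}$, by (b). Otherwise the domain is $W_m^{\mathcal A}$ with $m<h_e$. Then $\mathit{Closed}$ fails, and no element of level $e$ satisfies $\mathit{Acc}$, by (c). So $\mathcal A$ has no $\Phi_e$-part, and $Q_{\Phi_e}$ is unsolvable by Lemma 9(1).

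By Theorem 3(2), solvability is undecidable. This completes item 1.

*Nullarity.* Assume the word problem is decidable. The problem $Q_\Phi$ is solvable by Lemmas 9 and 10. Suppose it has a most general solution $\sigma$. Let $\chi_e$ be the formula
$$\top\ne\bot\ \wedge\ \text{“$a$ has depth $e$”}\ \wedge\ x\sigma=\top .$$
It is quantifier-free, since the sets $W_h$ are finite. It is $\mathcal T$-satisfiable iff $\mathrm{ite}(\chi_e,\top,\bot)=_{\mathcal T}\bot$ fails. Hence the set $S$ of all $e$ for which $\chi_e$ is $\mathcal T$-satisfiable is decidable.

Suppose $M$ rejects $e$. In any $\Phi$-part, an element of depth $e$ lies in level $e$. It satisfies $\mathit{Rej}$ if level $h_e$ exists, and fails $\mathit{Acc}$ otherwise. So it is not in $R$. By Lemma 9(1), $e\notin S$.

Suppose $M$ accepts $e$. Take a proper $\mathcal A$ with an element of depth $h_e$, in which $a$ has depth $e$. Let $\tau$ be the solution of $Q_\Phi$ that Lemma 9(2) gives for $W_{h_e}$. By (a)–(c), $a^{\mathcal A}$ is in $R$ in $\mathcal A_\tau$, so $\mathcal A\models x\tau=\top$. Choose $\lambda$ with $x\sigma\lambda=_{\mathcal T}x\tau$. Giving each variable $z$ the value $(z\lambda)^{\mathcal A}$ turns $\mathcal A$ into a model of $\chi_e$. So $e\in S$.

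This contradicts Theorem 3(2). By Lemma 2, $Q_\Phi$ is nullary. ∎

## 5 Finite and Infinite Sorts

Sheng et al. [17] pay the price of polite combination only on the sorts that need it. A similar division works here: constants of finite sorts need not be ordered linearly.

In this section $\Sigma$ may have several sorts. We assume a ground term of each sort, and a switch for each pair consisting of a sort for $x,y$ and a sort for $u,v$. The proofs of Lemma 1 and Proposition 1 then apply unchanged. Call a sort *finite* if a fixed finite list of ground terms exhausts its domain in every member of $\mathcal T$. Booleans and fixed-width bit-vectors are examples.

**Theorem 6.** Let $\mathcal T$ be decidable and have quantifier elimination. Consider the problems whose restriction becomes linear when all free constants of finite sorts are deleted. Their solvability is decidable, and each solvable one has a computable most general solution.

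*Proof.* Let $P$ be such a problem, and let $K\subseteq C$ contain its constants of finite sorts. Let $\beta$ range over the maps sending each $c\in K$ to a listed ground term of its sort. Introduce variables $x_\beta$, identifying $x_\beta$ and $x_{\beta'}$ when $\beta$ and $\beta'$ agree on $C_x\cap K$. Let $\Gamma_\beta$ result from $\Gamma$ by replacing each $c\in K$ by $\beta(c)$ and each $x$ by $x_\beta$. Let $P^*$ have the equations $\bigcup_\beta\Gamma_\beta$, with $C_{x_\beta}=C_x\setminus K$. Its restriction is linear.

A solution $\tau$ of $P$ gives a solution $\tau^*$ of $P^*$: let $x_\beta\tau^*$ be $x\tau$ with each $c\in C_x\cap K$ replaced by $\beta(c)$.

Conversely, let $\rho$ solve $P^*$. For an interpretation $\mathcal A$, let $\beta_{\mathcal A}$ send each $c\in K$ to the first listed term equal to $c$ in $\mathcal A$. By Lemma 1, there is a term $x\hat\rho$, with free constants in $C_x$, whose value in each $\mathcal A$ is that of $x_{\beta_{\mathcal A}}\rho$. In $\mathcal A$, the equations $\Gamma\hat\rho$ have the same truth values as $\Gamma_{\beta_{\mathcal A}}\rho$. So $\hat\rho$ solves $P$.

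Finally, suppose $\rho\lambda$ and $\tau^*$ agree modulo $E_{\mathcal T}$ on all the $x_\beta$. In each $\mathcal A$, the term $x\hat\rho\lambda$ then has the value of $x_{\beta_{\mathcal A}}\tau^*$, which is the value of $x\tau$. So $\hat\rho$ is most general whenever $\rho$ is. Apply Proposition 1 to $P^*$. ∎

For one sort, we obtain a dichotomy that depends only on the cardinalities of models.

**Corollary 2.** Let $\mathcal T$ be a one-sorted theory as in Proposition 1.

1. If all members of $\mathcal T$ are finite, then solvability with arbitrary restrictions is decidable, and all solvable problems are unitary.
2. Otherwise, $E_{\mathcal T}$ gives a positive answer to both (Q1) and (Q2).

*Proof.* For $\mathcal A\in\mathcal T$, let $\mathcal A_0$ be the subalgebra of values of ground terms. It belongs to $\mathcal T$, because the axioms are universal. By quantifier elimination, it is an elementary substructure of $\mathcal A$. So $\mathcal A_0=\mathcal A$ whenever $\mathcal A_0$ is finite.

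If all members are finite, then $\{v\ne t\mid t\text{ ground}\}$ is $\mathcal T$-unsatisfiable. By compactness the sort is finite, and Theorem 6 covers every problem.

If some $\mathcal A$ is infinite, then so is $\mathcal A_0$, and $E_{\mathcal T}$ is not locally finite. Apply Proposition 1 and Theorem 5. ∎

## 6 Conclusion

We answered both questions of Baader and Schulz with one finitely axiomatized theory, in which the linear restrictions are exactly the decidable ones and exactly the unitary ones. Their combination method is therefore strictly more widely applicable than those based on constant elimination. We also characterized the discriminator varieties for which arbitrary restrictions are decidable.

Two directions remain. First, Theorem 5 does not determine the unification type when the variety is locally finite or its word problem is undecidable. Second, our proofs use a switch to test arrangements, and it would be useful to know which weaker assumptions lead to the same classification.

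## A Appendix

### A.1 Proof of Lemma 2

Assume $X\ne\emptyset$, since otherwise the claim is trivial. Let $\sigma_1,\sigma_2$ be solutions, and let $z,z'$ be fresh variables. Put $x\sigma=q(z,z',x\sigma_1,x\sigma_2)$ for $x\in X$. This obeys the restriction. In each interpretation it agrees on all of $X$ with $\sigma_1$ or with $\sigma_2$, so it is a solution.

Substituting $z$ for $z'$ gives $\sigma_1$. By Lemma 1, there are terms $r,r'$ whose values are those of $x\sigma_1,x\sigma_2$ for the first $x\in X$ at which these differ, or for the last $x$ if they never differ. Substituting $r,r'$ for $z,z'$ gives $\sigma_2$, because $r=r'$ holds only when $\sigma_1$ and $\sigma_2$ agree on $X$.

So any two members of a complete set have a common more general member. If the set is minimal, all three coincide. Hence a minimal complete set of a solvable problem has exactly one member. ∎

### A.2 Proof of Lemma 3

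In every model, $\min$ is the minimum and $\mathrm{succ}(u)$ is the immediate successor of $u$. So $\mathrm{succ}$ is strictly increasing. It is also surjective, and hence an order automorphism with inverse $\mathrm{pred}$.

Remove $q$ and $\min$ from terms by case distinction. Every quantifier-free formula then becomes a Boolean combination of atoms $u+k\le v$, where $k\in\mathbb Z$ and each of $u,v$ is a variable, a free constant or $0$. The negation of this atom is $v+(1-k)\le u$. An atom $u+k\le u$ is true iff $k\le0$.

It therefore suffices to eliminate $\exists v$ from a conjunction of non-strict lower and upper bounds on $v$. Such a $v$ exists iff every lower bound is at most every upper bound.

This procedure is effective, and reduces each sentence to a truth value independent of the model. So $\mathcal T_{\mathbb Z}$ is decidable and agrees with $\mathbb Z$. A formula with one free variable reduces to a Boolean combination of comparisons with fixed integers. Its truth value is therefore eventually constant on $\mathbb N$. ∎

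### A.3 Proof of Lemma 4

We use McKenzie's method [13]. Write $u*v$ for $q(x,y,u,v)$, and let $\alpha$ be the quantifier-free conjunction of the order axioms. Let $B$ consist of these identities:

1. $q(x,x,u,v)=u$, $\quad x*y=y$, $\quad u*u=u$;
2. $(u*v)*w=u*w$, $\quad u*(v*w)=u*w$;
3. $f(u_1,\dots,u_k)*f(v_1,\dots,v_k)=f(u_1*v_1,\dots,u_k*v_k)$ for $f\in\{\mathrm{succ},\mathrm{pred},\min,q\}$;
4. $q(0,1,u,v)=v$, $\quad\mathrm{ite}(\alpha,0,1)=0$.

All hold in $\mathcal T_{\mathbb Z}$. By Theorem 2, it remains to show that every subdirectly irreducible model of $B$ with at least two elements belongs to $\mathcal T_{\mathbb Z}$.

In such a model, fix distinct values for $x$ and $y$, and put
$$\theta=\{(u,v)\mid u*v=v\},\qquad\theta'=\{(u,v)\mid u*v=u\}.$$
The relation $\theta$ is reflexive by (1). If $u*v=v$, then $v*u=(u*v)*u=u$, so it is symmetric. If also $v*w=w$, then $u*w=(u*v)*w=w$, so it is transitive. The mirror-image argument applies to $\theta'$. By (3), both are congruences.

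Their intersection is the equality relation, and $(x,y)\in\theta$ by (1). So $\theta'$ is the equality relation. By (2), $(u*v,v)\in\theta'$, and hence $u*v=v$. Together with $q(x,x,u,v)=u$, this shows that $q$ is a switch.

Now the first identity of (4) gives $0\ne1$, since the model has at least two elements. The second then gives $\alpha$, by Lemma 1. ∎
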